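# The Virasoro Class in Chiral Equivariant Cohomology

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Lian and Linshaw proved that the chiral equivariant cohomology of a point, for a simple compact group, contains a nonzero Virasoro element of central charge zero. We give a short proof, which includes the Virasoro relation at the level of cochains and applies to every semisimple group. One formula for the differential of a quadratic monomial supplies the two identities we need. The Virasoro relation follows from the vanishing of a single circle product, and nontriviality follows from the anomaly of the βγ-number current.

Keywords: chiral equivariant cohomology, semi-infinite Weil algebra, basic subalgebra, Virasoro algebra.

**Contents**

1. Introduction
2. Background
3. The Virasoro Element
4. The Virasoro Class
5. Concluding Remarks

## 1. Introduction

### *1.1. Chiral equivariant cohomology of a point*

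Let $G$ be a compact connected Lie group with complexified Lie algebra $\mathfrak g$. In Cartan's theory, the equivariant cohomology of a point is the basic cohomology of the Weil algebra of $\mathfrak g$, and equals $S(\mathfrak g^*)^G$ [4]. Lian and Linshaw [6] built a chiral version of this theory on the semi-infinite Weil complex $(\mathcal W,d)$ of Feigin and Frenkel [1]. The cohomology of a point becomes a vertex algebra
$$\mathbf H_G^*(\mathbf C)=H^*(\mathcal W_{bas},d).$$

Much of [6] carries classical constructions over to this setting. Its main theorem about the resulting cohomology (Theorem 7.16, with Corollaries 7.17 and 7.18) has no classical counterpart. For simple $G$, it concerns an explicit element $\mathbf L\in\mathcal W$, given in (3.1) below, and asserts the following.

- $\mathbf L$ is basic and closed, and is a Virasoro element of central charge zero.
- $\mathbf L(0)a=\partial a$ and $\mathbf L(1)a=(wt\,a)a$ for every homogeneous basic $a$ in the vertex algebra generated by the curvature fields $\gamma$.
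- The class of $\mathbf L$ is nonzero, so $\mathbf H_G^*(\mathbf C)$ is non-abelian.

We prove these statements in Theorems 3.2 and 4.2 and Corollary 4.3. We use no result of [6], and we also verify the required properties of $d$.

### *1.2. An argument by horizontality*

The original proof assembles $\mathbf L$ in stages. It computes the OPE of the Sugawara element with the free field Virasoro element, forms their difference, and shows that a cubic correction preserves the Virasoro relation. Further Wick calculations show that the result is basic and closed. Nontriviality is deduced from a separate theorem on a class of weight one. The later treatments [7][8] build on this proof.

We start from the identity $\mathbf L=\omega_{\mathcal W}+dH$, where $\omega_{\mathcal W}$ is the standard conformal vector and $H$ is horizontal. The element $\mathbf L$ is then closed and visibly horizontal, hence basic. Every term in the mode expansion of $H(1)$ kills $\mathbf L$. This gives $\mathbf L(1)\mathbf L=2\mathbf L$, and the rest of the OPE is forced by grading and skew-symmetry. Finally, the βγ-number current shows that $\omega_{\mathcal W}$ has no horizontal primitive, so $\mathbf L$ has none either. The Virasoro property of the Sugawara element is never used, and no auxiliary cohomology class is needed.

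### *1.3. Earlier work*

The element $\mathbf L$ and its primitive in $\mathcal W$ are due to Lian and Linshaw [6]. Similar expressions of a stress tensor as a BRST variation occur in $G/G$ models; see [2]. The use of the modes of $H$ as homotopies is due to Lian, Linshaw and Song, who proved in this way that $\mathbf L$ is a conformal structure on cohomology ([7], Corollary 4.18; see also [8], Section 3). Here we use that homotopy to prove the Virasoro relation itself, before passing to cohomology.

The skew-symmetry step is the familiar one relating idempotents of a Griess algebra to Virasoro elements [9]. The weight argument in Lemma 4.1 is modelled on the proof of Theorem 7.1 of [6], which tests a weight one class against $\beta^i\beta^i$. We test $\mathbf L$ directly against $\beta^i\gamma^i$, using the ghost number anomaly of [3].

## 2. Background

### *2.1. Some vertex algebra identities*

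We write $a(n)b$ for the $n$th circle product, $:\!ab\!:\;=a(-1)b$ for the Wick product, and $|a|$ for parity. Brackets are supercommutators. The following standard identities can be found in [5]:
$$[a(m),b(n)]=\sum_{p\ge0}\binom mp\,(a(p)b)(m+n-p),\tag{2.1}$$
$$a(n)b=(-1)^{|a||b|}\sum_{p\ge0}\frac{(-1)^{n+p+1}}{p!}\,\partial^p\big(b(n+p)a\big),\tag{2.2}$$
$$(:\!ab\!:)(n)=\sum_{m\in\mathbf Z}:\!a(m)\,b(n-1-m)\!:.\tag{2.3}$$
In (2.3) the two modes are interchanged, with the usual sign, when $m\ge0$. By (2.1), $a(0)$ is a superderivation of all circle products, and in particular it commutes with $\partial$.

### *2.2. The semi-infinite Weil complex*

From now on $\mathfrak g$ is semisimple and nonzero. Choose a basis $\xi_i$ orthonormal for the Killing form, and identify $\mathfrak g^*$ with $\mathfrak g$. Repeated Lie algebra indices are summed. The structure constants, defined by $[\xi_i,\xi_j]=f_{ijk}\xi_k$, are totally antisymmetric, and
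$$f_{ijk}f_{lkj}=Tr(ad\,\xi_i\;ad\,\xi_l)=\delta_{il}.\tag{2.4}$$

The vertex algebra $\mathcal W=\mathcal E\otimes\mathcal S$ has odd generators $b^i,c^i\in\mathcal E$ and even generators $\beta^i,\gamma^i\in\mathcal S$. As a space, it is the polynomial superalgebra on the generators and their derivatives. The negative modes of the generators act by multiplication, and for $n\ge0$,
$$b^i(n)=\frac{\partial}{\partial c^i(-n-1)},\qquad c^i(n)=\frac{\partial}{\partial b^i(-n-1)},$$
$$\beta^i(n)=\frac{\partial}{\partial\gamma^i(-n-1)},\qquad \gamma^i(n)=-\frac{\partial}{\partial\beta^i(-n-1)}.$$
*Juxtaposition of elements always denotes the polynomial product.* It agrees with the Wick product if the left factor is a generator, or if the two factors supercommute as fields.

The generators $b,c,\beta,\gamma$ have degrees $-1,1,-2,2$ and weights $1,0,1,0$. We have $wt(a(n)a')=wt\,a+wt\,a'-n-1$. All weights are nonnegative. The weight zero space consists of polynomials in the $c^i,\gamma^i$, so it has no elements of negative degree. The standard conformal vector [3][5] is
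$$\omega_{\mathcal W}=\omega_{\mathcal E}+\omega_{\mathcal S},\qquad \omega_{\mathcal E}=-b^i\partial c^i,\qquad \omega_{\mathcal S}=\beta^i\partial\gamma^i.$$
Its mode $\omega_{\mathcal W}(0)$ is $\partial$, and $\omega_{\mathcal W}(1)$ is the weight operator.

Put
$$\Theta^i_{\mathcal E}=f_{ijk}b^kc^j,\qquad \Theta^i_{\mathcal S}=-f_{ijk}\beta^k\gamma^j,\qquad \Theta^i_{\mathcal W}=\Theta^i_{\mathcal E}+\Theta^i_{\mathcal S},$$
$$K=\gamma^ib^i,\qquad D=K-f_{ijk}c^i\gamma^j\beta^k-\tfrac12f_{ijk}c^ic^jb^k,\qquad d=D(0).$$
Thus $d$ is an odd derivation of degree one and weight zero. No derivatives occur in $D$, so (2.2) gives $dx=-(-1)^{|x|}x(0)D$ for each generator $x$. That is,
$$\begin{aligned}
dc^k&=\gamma^k-\tfrac12f_{ijk}c^ic^j, & d\gamma^k&=f_{lkm}c^l\gamma^m,\\
db^k&=\Theta^k_{\mathcal W}, & d\beta^k&=-b^k+f_{lkm}c^l\beta^m.
\end{aligned}\tag{2.5}$$

The next lemma is well known [1][6]; we prove it for completeness.

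**Lemma 2.1.** *We have $d^2=0$, and $\omega_{\mathcal W}=dh$ for $h=\beta^i\partial c^i$.*

Proof: On the commuting fields $c^k,\gamma^k$, (2.5) is the classical Weil differential, whose square vanishes by the Jacobi identity. Next,
$$d^2\beta^k=-\Theta_{\mathcal W}^k+f_{ikl}(\gamma^i\beta^l+c^ib^l)-\big(\tfrac12f_{pqi}f_{ikm}+f_{pkl}f_{qlm}\big)c^pc^q\beta^m.$$
The first two terms cancel, and the last vanishes by the Jacobi identity. Since $d^2$ is a derivation commuting with $d$, it also kills $b^k=f_{lkm}c^l\beta^m-d\beta^k$. Hence $d^2=0$. Finally,
$$dh=(f_{ikl}c^i\beta^l-b^k)\,\partial c^k+\beta^k(\partial\gamma^k-f_{ijk}c^i\partial c^j)=\omega_{\mathcal W}.\qquad\Box$$

### *2.3. Horizontal and basic elements*

An element $a\in\mathcal W$ is *horizontal* if $b^i(n)a=0$ for all $i$ and all $n\ge0$. Equivalently, the polynomial $a$ involves none of the $c^i$ or their derivatives. By (2.1), the modes of a horizontal element supercommute with all modes of the $b^i$. The horizontal elements therefore form a vertex subalgebra $\mathcal W_{hor}$.

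A horizontal element $a$ is *basic* if also $\Theta^i_{\mathcal W}(n)a=0$ for all $i$ and all $n\ge0$. The following criterion is the same as in classical equivariant cohomology.

**Lemma 2.2.** *An element $a$ is basic if and only if $a$ and $da$ are horizontal.*

Proof: By (2.5), $[d,b^i(n)]=\Theta^i_{\mathcal W}(n)$. For horizontal $a$ and $n\ge0$, this gives $\Theta^i_{\mathcal W}(n)a=b^i(n)\,da$. $\Box$

It follows that the basic elements form a $d$-stable vertex subalgebra $\mathcal W_{bas}$. Its cohomology is the vertex algebra $\mathbf H^*_G(\mathbf C)$.

## 3. The Virasoro Element

Define
$$\mathbf L=\omega_{\mathcal S}\;+:\!\Theta^i_{\mathcal S}\Theta^i_{\mathcal S}\!:+\;C,\qquad C=f_{ijk}b^ib^j\gamma^k.\tag{3.1}$$
It has degree zero and weight two. Since $K(0)\Theta^i_{\mathcal S}=f_{ijk}b^k\gamma^j$, we have $C=(K(0)\Theta_{\mathcal S}^i)b^i$. So (3.1) is exactly the element of [6], Theorem 7.16. We shall also use the horizontal elements
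$$H=b^i\Theta^i_{\mathcal S},\qquad N=\beta^i\gamma^i.$$

**Lemma 3.1.** *We have $dN=-K$ and $dH=\mathbf L-\omega_{\mathcal W}$.*

Proof: By (2.3), $(c^l\beta^m)(-1)\gamma^j=c^l\beta^m\gamma^j+\delta_{mj}\partial c^l$. Hence (2.5) gives
$$d(\beta^k\gamma^j)=-b^k\gamma^j+c^l\,\big(\xi_l\cdot(\beta^k\gamma^j)\big)+f_{lkj}\,\partial c^l,\tag{3.2}$$
where the dot denotes the adjoint action on polynomials.

Contract (3.2) with $\delta_{kj}$. Since $N$ is invariant and $f_{lkk}=0$, we get $dN=-K$.

Now contract (3.2) with $-f_{ijk}$. Using $\xi_l\cdot\Theta^i_{\mathcal S}=f_{lik}\Theta^k_{\mathcal S}$ and (2.4), we get
$$d\Theta^i_{\mathcal S}=f_{ijk}b^k\gamma^j+f_{lik}c^l\Theta^k_{\mathcal S}-\partial c^i.$$
Multiplication on the left by $b^i$ turns these three terms into $-C$, $\Theta^k_{\mathcal E}\Theta^k_{\mathcal S}$ and $\omega_{\mathcal E}$. Therefore
$$dH=\;:\!\Theta^i_{\mathcal W}\Theta^i_{\mathcal S}\!:-\;b^i\,d\Theta^i_{\mathcal S}=\;:\!\Theta^i_{\mathcal S}\Theta^i_{\mathcal S}\!:+\;C-\omega_{\mathcal E}=\mathbf L-\omega_{\mathcal W}.\qquad\Box$$

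Since $d$ is a derivation, the lemma implies that for every closed $a\in\mathcal W$,
$$\mathbf L(n)a=\omega_{\mathcal W}(n)a+d\big(H(n)a\big).\tag{3.3}$$
Also, by (2.3),
$$H(n)=\sum_{m\in\mathbf Z}b^i(n-1-m)\,\Theta^i_{\mathcal S}(m),\tag{3.4}$$
where the two factors in each term commute. Let $\langle\gamma\rangle$ be the vertex subalgebra generated by the $\gamma^i$.

**Theorem 3.2.** *The element $\mathbf L$ is basic and closed, and*
$$\mathbf L(z)\mathbf L(w)\sim2\mathbf L(w)(z-w)^{-2}+\partial\mathbf L(w)(z-w)^{-1}.$$
*Moreover, $\mathbf L(0)a=\partial a$ and $\mathbf L(1)a=(wt\,a)a$ for all homogeneous $a\in\langle\gamma\rangle\cap\mathcal W_{bas}$.*

Proof: By Lemmas 2.1 and 3.1, $\mathbf L=d(h+H)$, so $\mathbf L$ is closed. It is horizontal by (3.1), hence basic by Lemma 2.2.

We claim that $H(1)\mathbf L=0$. For $m\ge1$, consider
$$\Theta^i_{\mathcal E}(m)=\sum_{p\in\mathbf Z}f_{ijk}\,b^k(m-1-p)\,c^j(p),$$
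in which the two modes anticommute. If $p\le0$, then $b^k(m-1-p)$ kills $\mathbf L$ by horizontality. If $p\ge1$, then $c^j(p)$ kills $\mathbf L$, because no derivative of $b$ occurs in (3.1). Thus $\Theta^i_{\mathcal E}(m)\mathbf L=0$. Since $\mathbf L$ is basic, it follows that $\Theta^i_{\mathcal S}(m)\mathbf L=0$ for $m\ge1$. For $m\le0$ we have $b^i(-m)\mathbf L=0$. So every term of (3.4) with $n=1$ kills $\mathbf L$, proving the claim.

Now (3.3) gives
$$\mathbf L(1)\mathbf L=2\mathbf L.$$
For $n\ge4$, $\mathbf L(n)\mathbf L$ has negative weight and vanishes. Also $\mathbf L(3)\mathbf L=d\big((h+H)(3)\mathbf L\big)=0$, because $(h+H)(3)\mathbf L$ has weight zero and degree $-1$. Skew-symmetry (2.2), first for $n=2$ and then for $n=0$, yields
$$2\,\mathbf L(2)\mathbf L=\partial(\mathbf L(3)\mathbf L)=0,\qquad 2\,\mathbf L(0)\mathbf L=\partial(\mathbf L(1)\mathbf L)=2\,\partial\mathbf L.$$
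This is the asserted OPE.

Finally, let $a\in\langle\gamma\rangle\cap\mathcal W_{bas}$. By (2.5), every monomial of $da$ contains some $c^i$ or one of its derivatives. But $da$ is horizontal, so $da=0$. Since $a\in\mathcal S$ is basic, $\Theta^i_{\mathcal S}(m)a=\Theta^i_{\mathcal W}(m)a=0$ for $m\ge0$. For $n\ge0$, each term of (3.4) has $m\ge0$ or $n-1-m\ge0$, and so kills $a$. By (3.3), $\mathbf L(n)a=\omega_{\mathcal W}(n)a$ for all $n\ge0$. Take $n=0,1$. $\Box$

## 4. The Virasoro Class

**Lemma 4.1.** *If $\mu$ is odd, horizontal and of weight $n$, then $N(n)\,d\mu=0$.*

Proof: Let $I=\sum_{m<0}b^i(m)\mathcal W_{hor}$. This space contains every odd horizontal element, and contains no nonzero element of weight zero. It is stable under the modes of horizontal elements, since these supercommute with the $b^i(m)$.

Both $N$ and $K$ are horizontal of weight one. Hence $N(n)\mu$ and $K(n)\mu$ lie in $I$ and have weight zero, so both vanish. By Lemma 3.1,
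$$N(n)\,d\mu=d\big(N(n)\mu\big)+K(n)\mu=0.\qquad\Box$$

**Theorem 4.2.** *The element $\mathbf L$ is not the differential of any horizontal element. In particular, it represents a nonzero class of weight two in $\mathbf H^0_G(\mathbf C)$.*

Proof: Suppose that $\mathbf L=d\mu$ with $\mu$ horizontal. Taking a homogeneous component, we may assume that $\mu$ has degree $-1$ and weight two. Then $\omega_{\mathcal W}=d(\mu-H)$, so $N(2)\omega_{\mathcal W}=0$ by the preceding lemma.

On the other hand, $N(2)=\sum_m\beta^i(m)\gamma^i(1-m)$, and only the term $m=1$ acts nontrivially on $\omega_{\mathcal W}$. Thus
$$N(2)\omega_{\mathcal W}=\beta^i(1)\gamma^i(0)\big(\beta^k\partial\gamma^k\big)=-\dim\mathfrak g\neq0,$$
a contradiction. $\Box$

**Corollary 4.3.** *The vertex algebra $\mathbf H^*_G(\mathbf C)$ is non-abelian.*

Proof: The class $[\mathbf L]$ satisfies $[\mathbf L](1)[\mathbf L]=2[\mathbf L]\neq0$. $\Box$

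The strengthening in [7] also follows, with no further OPE calculation.

**Corollary 4.4.** *The class $[\mathbf L]$ is a conformal structure on $\mathbf H^*_G(\mathbf C)$.*

Proof: Let $a$ be homogeneous, basic and closed, and let $n=0$ or $1$. The elements $H(n)a$ and $\mathbf L(n)a$ are horizontal. So is $\omega_{\mathcal W}(n)a$, which equals $\partial a$ or $(wt\,a)a$. By (3.3), $d(H(n)a)$ is horizontal, so $H(n)a$ is basic by Lemma 2.2. Hence (3.3) shows that $\mathbf L(0)$ and $\mathbf L(1)$ act on cohomology as $\partial$ and the weight operator. $\Box$

## 5. Concluding Remarks

Lemma 4.1 also detects classes of weight one. Let $p$ be an invariant polynomial in the $\gamma^i$, homogeneous of polynomial degree $r>0$. By (2.5), $p$ is closed. Thus $\partial p$ is closed and horizontal, hence basic. Euler's identity gives $N(1)\partial p=rp$, so $\partial p$ represents a nonzero class whenever $p\neq0$. For $p=\frac12\gamma^i\gamma^i$, this recovers the class $\gamma^i\partial\gamma^i$ through which nontriviality of $\mathbf L$ is proved in [6].
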